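\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\kk}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\rk}{\mathrm R}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\title{A $10\times10\times10$ counterexample to Comon's conjecture}
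\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\ge10$ we give an explicit rational symmetric $n\times n\times n$ tensor whose rank over $\QQ$ is at most $2n-1$ and whose symmetric rank over $\CC$ is $2n$. This lowers the smallest dimension in which Comon's conjecture is known to fail in order three from $27$ to $10$. The tensor is a sum of $2n$ cubes of vectors whose squares are linearly dependent. The main work is to show that this decomposition is minimal, which we do with a rank two vector bundle on the projective plane.
\end{abstract}

\section{Introduction}

Fix $\kk\in\{\QQ,\RR,\CC\}$. The \emph{rank} $\rk_\kk(T)$ of a tensor $T\in(\kk^n)^{\otimes d}$ is the least number of products $v_1\otimes\dots\otimes v_d$ with sum $T$. If $T$ is invariant under permutations of the factors, its \emph{symmetric rank} $\rk_{\mathrm s,\kk}(T)$ is the least number of terms $\lambda v^{\otimes d}$ with sum $T$. The rank never exceeds the symmetric rank, and Comon's conjecture \cite{CGLM} predicted that the two agree.

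They do agree when the rank is small \cite{CGLM,Friedland,ZHQ}, and for complex symmetric $4\times4\times4$ tensors \cite{Seigal}. Shitov proposed a method for building counterexamples in \cite{Shitov2018}. The lower bound for the example in that paper has a gap \cite{Draisma}, but the method led to real counterexamples of orders four and six \cite{Shitov2020,WS}, and to counterexamples of order three in very large dimension \cite{Shitov2024}. Lovitz \cite{Lovitz} then used it to obtain a rational $27\times27\times27$ counterexample. Li showed that direct sums of two and three copies of this tensor have gaps two and three \cite{LiGap}, and found a real counterexample of order four in dimension four \cite{LiHankel}. Table~\ref{tab} lists the results in order three.

\begin{table}[ht]
\centering\small
\begin{tabular}{lrrr}
\toprule
Construction & Variables & $\rk$ & $\rk_{\mathrm s}$\\
\midrule
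Shitov \cite{Shitov2024} & large & \multicolumn{2}{c}{$\rk<\rk_{\mathrm s}$}\\
Lovitz \cite{Lovitz} & 27 & 55 & 56\\
Li \cite{LiGap} & 54 & 110 & 112\\
Li \cite{LiGap} & 81 & 165 & 168\\
Theorem~\ref{thm:main} & 10 & $\le19$ & 20\\
\bottomrule
\end{tabular}
\caption{Counterexamples of order three. All of them hold over both $\RR$ and $\CC$.}\label{tab}
\end{table}

As far as we know, $27$ is the smallest dimension of a previously reported counterexample of order three. We reduce it to $10$.

\begin{theorem}\label{thm:main}
For every $n\ge10$ there is an explicit symmetric tensor $T\in(\QQ^n)^{\otimes3}$ such that
\[
\rk_\kk(T)\le 2n-1<2n=\rk_{\mathrm s,\kk}(T)
\]
for every $\kk\in\{\QQ,\RR,\CC\}$.
\end{theorem}

We do not determine the rank of $T$ exactly, nor the least dimension of a complex counterexample of order three. By \cite{Seigal} and Theorem~\ref{thm:main}, that dimension lies between $5$ and $10$. Our construction also makes sense for $n=9$, but our lower bound does not cover that case. Below $9$ there is an obstruction. Our short decomposition has terms of the form $a\otimes a\otimes b$, and for $n\le8$ every symmetric tensor that is a sum of $r$ such terms is a limit of sums of $r$ cubes \cite[proof of Proposition~2.1]{LiGeneric}.

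\subsection{Methods and technical contribution}

We do not use Shitov's adjoining construction. Our starting point is the familiar fact that, in a shortest decomposition $\sum a_i\otimes b_i\otimes c_i$, the matrices $a_i\otimes b_i$ are linearly independent. So Comon's conjecture fails as soon as some shortest symmetric decomposition $\sum y_i^{\otimes3}$ has linearly dependent squares $y_i^{\otimes2}$. Sets of $2n$ vectors in dimension $n$ with dependent squares are plentiful: the self-associated sets of Gale duality are of this kind \cite{EP}. The difficulty is to prove that the sum of their cubes has no shorter symmetric decomposition.

We choose the vectors so that the cubic form $T$ vanishes on a subspace of codimension three. Any decomposition of $T$ then restricts to a vanishing sum of cubes on this subspace. The splitting theorem of Lovitz and Petrov \cite{LP} breaks that sum into blocks. If there are fewer than $2n$ terms, we show that nearly all blocks are pairs.

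To rule out such a decomposition we expand $T$ along the subspace. The first-order term is a net of quadrics, which defines a vector bundle $E$ on $\PP^2$ through Barth's monad \cite{Barth}. The link between this monad, Strassen's equations \cite{Strassen} and sums of squares is due to Ottaviani \cite{Ottaviani}. The main new step concerns the second-order term. It singles out a section of $E(2)$, and we show that this section is incompatible with a decomposition made mostly of pairs.

\section{Preliminaries}

Vector spaces are finite-dimensional and complex unless stated otherwise. On $\CC^3$ we use the bilinear dot product and the cross product, so that $a\cdot(b\times c)=\det(a,b,c)$. We write $a\parallel b$ for proportional nonzero vectors, and we also regard nonzero vectors of $\CC^3$ as points of $\PP^2$.

\subsection{Vanishing sums of cubes}

We identify symmetric tensors in $U^{\otimes3}$ with cubic forms on $U^*$, so that $x^{\otimes3}$ corresponds to $x^3$.

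A finite list of nonzero vectors is \emph{connected} if it cannot be divided into two nonempty parts whose spans meet only in $0$. Every list is partitioned into connected components, and its span is the direct sum of their spans. The two-factor case of the splitting theorem \cite[Theorem~4]{LP} states that if the tensors $a_i\otimes b_i$ form a connected list, then
\begin{equation}\label{eq:split}
\dim\spn\{a_i\otimes b_i\}\ge\dim\spn\{a_i\}+\dim\spn\{b_i\}-1.
\end{equation}
See also the Kneser theorem for codes of Mirandola and Z\'emor \cite[Theorem~3.3]{MZ}.

\begin{lemma}\label{lem:blocks}
Let $(w_x)_{x\in X}$ be nonzero vectors with $\sum_x w_x^3=0$. Then $X$ has a partition into nonempty blocks $X_j$ such that
\[
\sum_{x\in X_j}w_x^3=0\qquad\text{and}\qquad |X_j|\ge3\dim\spn\{w_x:x\in X_j\}-1.
\]
\end{lemma}

\begin{proof}
Take the connected components of the list $(w_x\otimes w_x)$. Their spans are independent, so $\sum_x(w_x\otimes w_x)\otimes w_x$ vanishes on each component separately. Suppose the $w_x$ in one component span a space of dimension $m$. Contracting the last factor gives an $m$-dimensional space of linear relations among their squares. By \eqref{eq:split} these squares span a space of dimension at least $2m-1$. So the component has at least $3m-1$ elements.
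\end{proof}

\subsection{Nets of quadrics and monads}\label{sec:nets}

A \emph{net} on $V$ is a linear map $K:\CC^3\to S^2V$. We write $K(\zeta;f,g)$ for the value of $K(\zeta)$ on $f,g\in V^*$. The net is \emph{concise} if no nonzero $f$ lies in the kernel of every $K(\zeta)$. Equivalently, it is not a net on a proper subspace of $V$.

Define an alternating form on $\CC^3\otimes V^*$ by
\[
\omega(a\otimes f,b\otimes g)=K(a\times b;f,g),
\]
and let $H$ be the quotient of $\CC^3\otimes V^*$ by the radical of $\omega$. For $z\in\CC^3$ define $\alpha(z):V^*\to H$ and $\beta(z):H\to V$ by
\[
\alpha(z)f=[z\otimes f],\qquad \langle\beta(z)h,f\rangle=\omega(\alpha(z)f,h).
\]
Then $\beta(z)\alpha(z)=0$, and $h\in H$ is determined by the linear map $z\mapsto\beta(z)h$. These constructions commute with direct sums of nets. For the net $(a\cdot\zeta)w^2$ on $\CC w$, with $a\ne0$, we get
\begin{equation}\label{eq:rankone}
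H=\CC^3/\CC a,\qquad \alpha(z)f=f(w)z,\qquad \beta(z)h=\det(a,z,h)\,w.
\end{equation}

\begin{lemma}\label{lem:dimH}
For $\xi\ne0$ we have $\dim H\ge2\rank K(\xi)$. If some nonzero $h\in H$ satisfies $\beta(z)h=0$ for all $z\perp\xi$, then $\dim H\ge2\rank K(\xi)+2$.
\end{lemma}

\begin{proof}
Write $\xi=a\times b$. Let $N\subseteq V^*$ be a subspace of dimension $\rank K(\xi)$ on which $K(\xi)$ is nondegenerate. Then $\alpha(a)N+\alpha(b)N$ is a nondegenerate subspace of $H$ of dimension $2\dim N$. Its orthogonal complement has even dimension, and in the second case it contains $h$.
\end{proof}

Suppose $V\ne0$ and $\alpha(z)$ is injective for all $z\ne0$. Then the complex
\[
V^*\otimes\cO(-1)\xrightarrow{\ \alpha\ }H\otimes\cO\xrightarrow{\ \beta\ }V\otimes\cO(1)
\]
on $\PP^2$ is a monad, and $E(K)=\ker\beta/\im\alpha$ is a vector bundle of rank $\dim H-2\dim V$. The form $\omega$ induces a nondegenerate alternating form on $E(K)$, and the Chern polynomial is $(1-t^2)^{-\dim V}$. Thus $c_1=0$, $c_2=\dim V$, and the rank is even and positive.

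\subsection{The cubic form of a planar configuration}

\begin{definition}\label{def:T}
Let $z_0,\dots,z_n,\ell\in\QQ^3$ with $\sum_iz_i=0$. We call these data \emph{admissible} if the following conditions hold.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item No three of the $z_i$ are linearly dependent, no six lie on a conic, and they do not all lie on a cubic curve.
\item We have $\ell\cdot z_i\ne0$ for all $i$, and $\sum_i z_iz_i^{\mathsf T}/(\ell\cdot z_i)\ne0$.
\end{enumerate}
Let $\one=(1,\dots,1)\in\CC^{n+1}$. On the $n$-dimensional space
\[
U^*=\Bigl\{(\zeta,F)\in\CC^3\oplus\CC^{n+1}:\ \sum_{i=0}^nF_iz_i=\ell\times\zeta\Bigr\}\Big/\CC(0,\one)
\]
define the \emph{associated cubic form}
\[
T(\zeta,F)=3\sum_{i=0}^n(z_i\cdot\zeta)F_i^2+\sum_{i=1}^n(z_i\cdot\zeta)^3.
\]
\end{definition}

Adding $c\one$ to $F$ changes this expression by $6c\,\zeta\cdot(\ell\times\zeta)+3c^2\,\zeta\cdot\sum_i z_i=0$, so $T$ is well defined. Both $U^*$ and $T$ are defined over $\QQ$.

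\section{A lower bound on the symmetric rank}

Throughout this section we fix admissible data with $n\ge10$, and we put $k=n-3\ge7$.

\begin{theorem}\label{thm:lower}
The associated cubic form satisfies $\rk_{\mathrm s,\CC}(T)\ge2n$.
\end{theorem}

Choose a linear map $\varphi:\CC^3\to\CC^{n+1}$ with $\sum_i\varphi_i(z)z_i=z$ for all $z$, and let
\[
V^*=\Bigl\{f\in\CC^{n+1}:\sum_if_iz_i=0\Bigr\}\Big/\CC\one,\qquad\dim V^*=k.
\]
The substitution $F=f+\varphi(\ell\times\zeta)$ identifies $U^*$ with $\CC^3\oplus V^*$. It gives
\begin{equation}\label{eq:expand}
T=3K(\zeta;f,f)+3B(\zeta;f)+C(\zeta),
\end{equation}
where $C$ is a cubic form in $\zeta$ and
\[
K(\zeta;f,g)=\sum_i(z_i\cdot\zeta)f_ig_i,\qquad
B(\zeta;f)=2\sum_i(z_i\cdot\zeta)\,\varphi_i(\ell\times\zeta)f_i.
\]
We regard $B$ as a quadratic map $\CC^3\to V$. From now on $H,\alpha,\beta$ refer to this net $K$.

Here is an outline of the proof. Lemmas~\ref{lem:kernel} and~\ref{lem:bundle} collect the properties of $K$ and $B$ that we need. Lemma~\ref{lem:overlap} shows that if $K$ is a sum of many nets on subspaces, then their dimensions add up to at least $k+2$. With Lemma~\ref{lem:blocks}, this forces a decomposition of $T$ of length less than $2n$ to contain $k$ pairs, with the remaining blocks confined to a two-dimensional subspace of $V$. Proposition~\ref{prop:pairs} excludes that possibility.

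\begin{lemma}\label{lem:kernel}
Let $\xi\ne0$.
\begin{enumerate}
\item We have $\dim\ker K(\xi)\le2-\#\{i:\xi\cdot z_i=0\}$.
\item The space of $f\in\ker K(\xi)$ with $B(\xi;f)=0$ has dimension at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
A vector $f$ with $\sum f_iz_i=0$ represents an element of $\ker K(\xi)$ exactly when there is $\eta\in\CC^3$ with $(\xi\cdot z_i)f_i=\eta\cdot z_i$ for all $i$. If $\eta=0$, then $f$ is supported on at most two indices, so $f=0$ by (A1). The vector $f=\one$ corresponds to $\eta=\xi$. Hence $\ker K(\xi)$ embeds in
\[
\{\eta:\eta\cdot z_i=0\text{ whenever }\xi\cdot z_i=0\}/\CC\xi,
\]
which proves (i).

Moreover $B(\xi;f)=2\eta\cdot(\ell\times\xi)$. If (ii) fails, then every $\eta$ occurs and $\ell\times\xi=0$. We may then take $\xi=\ell$, and $\sum f_iz_i=0$ becomes $\sum_i(\eta\cdot z_i)z_i/(\ell\cdot z_i)=0$ for all $\eta$. This contradicts (A2).
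\end{proof}

The next lemma is a direct computation, carried out in Appendix~\ref{app}. We write $\partial_v$ for the derivative with respect to $u$ in the direction $v$.

\begin{lemma}\label{lem:bundle}
\begin{enumerate}
\item We have $\dim H=2k+2$, and $\alpha(z)$ is injective for all $z\ne0$. In particular $K$ is concise and $E=E(K)$ has rank two.
\item There is a quadratic map $\tilde s:\CC^3\to H$ representing a section $s$ of $E(2)$ whose zero scheme is the reduced set $\Gamma=\{z_0,\dots,z_n\}$. Moreover $H^0(E(1))=0$.
\item There is an $H$-valued form $\theta(u,z)$ of bidegree $(2,1)$ such that
\[
\beta(z)\theta(u,z)=B(u\times z),\qquad \partial_v\theta(u,z)\big|_{u=z}=4(\ell\cdot v)\,\tilde s(z).
\]
\end{enumerate}
\end{lemma}

We now fix notation for an expression $K=\sum_jK_j$, where $K_j$ is a net on a nonzero subspace $V_j\subseteq V$. Let $\wh V=\bigoplus_jV_j$ be the external direct sum. Since $K$ is concise, the sum map $\wh V\to V$ is onto. Call its kernel $D$, so that $V^*=D^\perp\subseteq\wh V^*$. The net $\wh K=\bigoplus_jK_j$ has associated objects $\wh H=\bigoplus_jH_j$, $\wh\alpha$ and $\wh\beta$. Let $H'$ be the image of $\CC^3\otimes V^*$ in $\wh H$, and put
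\[
\cM=(H')^\perp=\{h\in\wh H:\wh\beta(z)h\in D\text{ for all }z\},\qquad P=H'\cap\cM.
\]
Then $H=H'/P$, and therefore
\begin{equation}\label{eq:dim}
\dim\wh H=2k+2+\dim\cM+\dim P.
\end{equation}
An element $h\in\cM$ is determined by the linear map $M_h:\CC^3\to D$ given by $M_h(z)=\wh\beta(z)h$.

\begin{lemma}\label{lem:overlap}
Suppose $K=K_1+\dots+K_r$, where $K_j$ is a net on a nonzero subspace $V_j\subseteq V$. If $r\ge2$, then $\sum_j\dim V_j\ge k+1$. If $r\ge5$, then $\sum_j\dim V_j\ge k+2$.
\end{lemma}

\begin{proof}
If $D=0$, then $K=\bigoplus_jK_j$, so $E=\bigoplus_jE(K_j)$ has rank at least $2r$. This proves the first statement.

Now suppose that $r\ge5$ and $D=\CC v$ with $v=(v_j)\ne0$. By the first statement every $K_j$ is concise, since otherwise we could shrink or discard $V_j$. For the same reason every $v_j$ is nonzero, since otherwise $V$ would be the direct sum of $V_j$ and the sum of the other subspaces. Let $m=\dim\cM$.

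Suppose $m=0$, so that $\wh H=H$. Take $f\in\wh V^*\setminus V^*$. The map $z\mapsto\wh\alpha(z)f$ defines a section of $E(1)$, which must vanish. So $\wh\alpha(z)f=\alpha(z)f_0$ for a constant $f_0\in V^*$. Then $f-f_0\ne0$ lies in the kernel of every $\wh K(\zeta)$, contrary to conciseness.

Thus $m\ge1$. Each $h\in\cM$ has $M_h(z)=(\xi\cdot z)v$ for some $\xi$, and these $\xi$ form an $m$-dimensional subspace of $\CC^3$. Choose $h\ne0$ so that $\xi$ is orthogonal to $m-1$ of the $z_i$. By Lemma~\ref{lem:kernel}(i), $\rank K(\xi)\ge k-3+m$. Every component $h_j$ of $h$ is nonzero because $v_j\ne0$. Applying Lemma~\ref{lem:dimH} to each $K_j$ and using \eqref{eq:dim}, we get
\[
2(k-3+m)+2r\le\sum_j\bigl(2\rank K_j(\xi)+2\bigr)\le\dim\wh H\le2k+2+2m.
\]
Hence $r\le4$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:pairs}
There is no expression
\begin{equation}\label{eq:pairs}
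K(\zeta)=K_0(\zeta)+\sum_{j=1}^k(a_j\cdot\zeta)\,w_j^2,\qquad
B(\zeta)=B_0(\zeta)+\sum_{j=1}^k(a_j\cdot\zeta)(b_j\cdot\zeta)\,w_j
\end{equation}
in which $a_j,b_j\in\CC^3$, the $w_j\in V$ are nonzero, $K_0$ is a net on a two-dimensional subspace $V_0\subseteq V$, and $B_0:\CC^3\to V_0$ is a quadratic map.
\end{proposition}

\begin{proof}
Suppose there is one. We use the notation above for the $k+1$ subspaces $V_0$ and $V_j=\CC w_j$, so $\dim D=2$. As in the previous proof, Lemma~\ref{lem:overlap} shows that each summand of $K$ is concise and that each projection $D\to V_j$, $0\le j\le k$, is nonzero. In particular $a_j\ne0$. For $j\ge1$ let $d_j\in D^*$ be the $w_j$-coordinate. We begin with four observations.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every point $a$, the $d_j$ with $a_j\parallel a$ are linearly independent. Indeed, a relation among them is a nonzero $f\in V^*\subseteq\wh V^*$ supported on those indices. It satisfies $\alpha(a)f=0$ by \eqref{eq:rankone}, contrary to Lemma~\ref{lem:bundle}(i).
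\item No line contains $a_j$ for four values of $j$. Indeed, if $\xi\cdot a_j=0$ for four indices, then the $f\in V^*$ supported on these indices form a space of dimension at least two. By \eqref{eq:pairs} they lie in $\ker K(\xi)$ and satisfy $B(\xi;f)=0$, contrary to Lemma~\ref{lem:kernel}(ii).
\item The map $\wh\alpha(z)$ is injective for all but finitely many $z\in\PP^2$. Indeed, a concise net on a two-dimensional space has a nondegenerate member, so $\det\wh K(\zeta)$ is a nonzero polynomial. If $\wh\alpha(z)$ is not injective, then $z\cdot\zeta$ divides this polynomial.
\item By \eqref{eq:rankone}, for every $h\in\wh H$ the $w_j$-coordinate of $\wh\beta(z)h$ vanishes at $z=a_j$.
\end{enumerate}
Since $K_0$ has a nondegenerate member, $\dim H_0\in\{4,6\}$ by Lemma~\ref{lem:dimH}. As $\dim\wh H=2k+\dim H_0$, equation \eqref{eq:dim} gives
\begin{equation}\label{eq:MP}
\dim\cM+\dim P=\dim H_0-2\in\{2,4\}.
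\end{equation}

\medskip\noindent\emph{Step 1: $M_h$ has rank two for every nonzero $h\in\cM$.}
Suppose $M_h(z)=(\xi\cdot z)v$ with $\xi,v\ne0$. By (d), $d_j(v)\ne0$ implies $\xi\cdot a_j=0$. By (b), this happens for at most three $j$. Replace these $V_j$ and $V_0$ by their sum in $V$. The total dimension drops, because $v$ is a relation among them. We obtain at least $k-2\ge5$ subspaces of total dimension at most $k+1$, contrary to Lemma~\ref{lem:overlap}.

The rank one maps have codimension two among $2\times3$ matrices, so $\dim\cM\le2$. By \eqref{eq:MP}, $\dim\cM$ is $1$ or $2$.

\medskip\noindent\emph{Step 2: a map out of $E$.}
Let $\cG$ be the cokernel of the map $\cM\otimes\cO(-1)\to D\otimes\cO$ given by $h\mapsto M_h(z)$. By (d), $d_j$ induces a functional on the fiber of $\cG$ at $a_j$. Let $\cG'\subseteq\cG$ be the subsheaf on which these $k$ functionals vanish. By (a), $\cG/\cG'$ has length $k$.

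Take a local section of $\ker\beta$ and lift it to a section $h$ of $H'\otimes\cO$. Then $\wh\beta h$ is a section of $D\otimes\cO(1)$. Its class in $\cG(1)$ does not depend on the lift, because $P\subseteq\cM$. The class vanishes on $\im\alpha$, and it lies in $\cG'(1)$ by (d). We obtain a map of sheaves
\[
\pi:E\longrightarrow\cG'(1).
\]
We will use the following criterion:
\begin{equation}\label{eq:criterion}
\pi\ne0\quad\text{if}\quad P\cap\im\wh\alpha(z)=0\text{ for infinitely many $z$ in the support of }\cG.
\end{equation}
To see this, use (c) to choose such a $z$ with $\wh\alpha(z)$ injective. By duality, $\wh\beta(z)$ maps $P^\perp=H'+\cM$ onto $\wh V$. So every element of $D$ is congruent modulo $\wh\beta(z)\cM$ to $\wh\beta(z)h$ for some $h\in H'$. Thus $E$ maps onto the nonzero fiber of $\cG(1)$ at $z$. Note also that every $h\in P\cap\im\wh\alpha(z)$ has $M_h(z)=0$, since $\wh\beta(z)\wh\alpha(z)=0$.

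\medskip\noindent\emph{Step 3: the constraint from $B$.}
Lift $\theta$ and $\tilde s$ to $H'$ by a linear section of $H'\to H$. Let $\wh B$ be the right side of the formula for $B$ in \eqref{eq:pairs}, read in $\wh V$. By Lemma~\ref{lem:bundle}(iii), the form
\[
g(u,z)=\wh\beta(z)\theta(u,z)-\wh B(u\times z)
\]
of bidegree $(2,2)$ takes values in $D$. By (d) and $a_j\cdot(u\times a_j)=0$, we have $d_j(g(u,a_j))=0$. Hence the class of $g(u,\cdot)$ lies in $H^0(\cG'(2))$. Write it as $\sum_\nu q_\nu(u)G_\nu$, where the $G_\nu$ form a basis of $H^0(\cG'(2))$ and the $q_\nu$ are quadratic forms.

Now differentiate in $u$ and set $u=z$. The term $\wh B(u\times z)$ vanishes to second order there, so Lemma~\ref{lem:bundle}(iii) gives
\begin{equation}\label{eq:key}
\sum_\nu(\partial_vq_\nu)(z)\,G_\nu=4(\ell\cdot v)\,\pi(s)\quad\text{in }H^0(\cG'(3)),\qquad\text{for all }v\in\CC^3.
\end{equation}
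We obtain a contradiction in each of the two cases left by Step 1.

\medskip\noindent\emph{Case 1: $\dim\cM=2$.}
Consider the map $\CC^3\to\operatorname{Hom}(\cM,D)$ sending $z$ to $h\mapsto M_h(z)$. By Step 1, the annihilator of its image in $\cM\otimes D^*$ contains no rank one tensor. It is therefore spanned by one tensor of rank two. So in suitable bases the map identifies $\CC^3$ with the symmetric $2\times2$ matrices. Thus $\cG$ is a line bundle on a smooth conic $Y\cong\PP^1$, and it has degree one because $\chi(\cG)=2$. It follows that $\cG'(t)$ has degree $1-k+2t$. In particular $H^0(\cG'(2))=0$, so $\pi(s)=0$ by \eqref{eq:key}.

We claim that $\pi\ne0$. If $P=0$, this follows from \eqref{eq:criterion}. Otherwise, by \eqref{eq:MP}, $P=\cM$ and $H_0=\CC^3\otimes V_0^*$. Suppose three distinct points $p_1,p_2,p_3\in Y$ admit nonzero vectors $h_i\in P\cap\im\wh\alpha(p_i)$. Then $\ker M_{h_i}=\CC p_i$, so the $h_i$ are pairwise independent. They therefore satisfy a linear relation with three nonzero coefficients. Their components in $H_0$ have the form $p_i\otimes f_i$, and the $p_i$ are linearly independent, so all $f_i$ vanish. Since $M_{h_1}$ is onto $D$, the projection $D\to V_0$ is zero, which is false. Hence there are at most two such points, and \eqref{eq:criterion} proves the claim.

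The bundle $E(2)|_Y$ has degree $8$, and $\pi$ maps it nontrivially to a line bundle of degree $7-k$. The kernel is a line subbundle of degree at least $k+1\ge8$, and $s|_Y$ is a section of it. So $Y$ contains at least eight points of $\Gamma$, contrary to (A1).

\medskip\noindent\emph{Case 2: $\dim\cM=1$.}
By \eqref{eq:MP}, $P=\cM=\CC h_0$ and $\dim\wh H=2k+4=2\dim\wh V$. Put $M=M_{h_0}$ and let $p$ span its kernel. By \eqref{eq:criterion}, $\pi\ne0$.

Fix a determinant on $D$. The map $d\mapsto\det(M(z),d)$ identifies $\cG$ with $\cI_p(1)$. It identifies $\cG'$ with $\cI_\Sigma(1)$ for a finite scheme $\Sigma$ of length $k+1$. So the $G_\nu$ are a basis of the cubics containing $\Sigma$, and $Q=\pi(s)$ is a quartic.

Choose a linear map $\psi:\CC^3\to\wh V^*$ with $\psi(z)|_D=\det(M(z),\cdot)$. The vector $\wh\alpha(z)\psi(z)$ is orthogonal to $h_0$, so it lies in $H'$. It represents a section $\sigma$ of $E(2)$ that does not depend on the choice of $\psi$. By the definition of $\wh\beta$,
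\[
\pi=\omega(\sigma,\cdot).
\]
Therefore $\sigma\ne0$, $\sigma$ vanishes on $\Sigma$, and $Q=\omega(\sigma,s)$.

\smallskip
\emph{The section $\sigma$ is not a multiple of $s$.} There is a nonzero $f\in\wh V^*$ with $\wh\alpha(p)f\in P$. This is clear if $\wh\alpha(p)$ is not injective. If it is injective, then $\im\wh\alpha(p)=\ker\wh\beta(p)$ by dimension, and this space contains $h_0$. Since $\alpha(p)$ is injective, $f\notin V^*$. So $f|_D=\det(M(v),\cdot)$ for some $v\notin\CC p$, and we may choose $\psi$ with $\psi(p)=0$ and $\psi(v)=f$. Then
\[
\wh\alpha(p+\varepsilon v)\,\psi(p+\varepsilon v)\equiv\varepsilon^2\,\wh\alpha(v)f\pmod P.
\]
Thus $\sigma$ has a nonreduced zero at $p$, whereas the zeros of $s$ are reduced.

\smallskip
\emph{The cubics $G_\nu$ have a linear syzygy.} Suppose they do not. Then \eqref{eq:key} gives $\partial_vq_\nu=0$ for all $v\perp\ell$, so each $q_\nu$ is a multiple of $(\ell\cdot u)^2$. By \eqref{eq:key} again, $Q$ vanishes on the line $\ell\cdot z=0$. By (A2), $s$ has no zero on this line, so $\sigma=cs$ along it for a constant $c$. Then $(\sigma-cs)/(\ell\cdot z)$ lies in $H^0(E(1))=0$. Hence $\sigma=cs$, which we have just excluded.

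\smallskip
\emph{The scheme $\Sigma$ meets each line in length at most $3$, and each conic in length at most $6$.} Suppose a line or smooth conic $Y$ violates this. Then $Y$ lies in every $G_\nu$, so $Q|_Y=0$ by \eqref{eq:key}. We have $\sigma|_Y\ne0$ because $H^0(E(1))=0$. Since $\omega(\sigma,s)=0$ on $Y$, the section $s|_Y$ lies in the line subbundle generated by $\sigma|_Y$. The degree of this subbundle is at least the length of $\Sigma\cap Y$. So $\Gamma$ has at least four points on a line or at least seven on a conic, contrary to (A1). The bound for singular conics follows from the bound for lines.

\smallskip
By the Euler sequence, a linear syzygy among the $G_\nu$ is a nonzero section of $\Omega_{\PP^2}(4)$ that vanishes on $\Sigma$. Let $Y$ be the divisorial part of its zero scheme, and let $e=\deg Y$. Dividing by an equation of $Y$ gives a section of $\Omega_{\PP^2}(4-e)$ with finitely many zeros. This forces $e\le2$, and the zero scheme has length $c_2(\Omega_{\PP^2}(4-e))=7,3,1$ for $e=0,1,2$. It contains the residual scheme of $\Sigma$ with respect to $Y$. Hence
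\[
k+1=\operatorname{length}\Sigma\le\max\{0+7,\ 3+3,\ 6+1\}=7,
\]
contrary to $k\ge7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose $T$ is a sum of at most $2n-1=2k+5$ cubes. Write each linear form as $w_x(f)+c_x\cdot\zeta$ with $w_x\in V$ and $c_x\in\CC^3$. Let $X$ index the terms with $w_x\ne0$. Comparison with \eqref{eq:expand} gives
\[
\sum_{x\in X}w_x^3=0,\qquad K(\zeta)=\sum_{x\in X}(c_x\cdot\zeta)w_x^2,\qquad B(\zeta)=\sum_{x\in X}(c_x\cdot\zeta)^2w_x.
\]
Let $X_1,\dots,X_r$ be the blocks from Lemma~\ref{lem:blocks}. Let $k_j$ be the dimension of the span of the $w_x$ with $x\in X_j$, and put $\kappa=\sum_j k_j$. Then
\begin{equation}\label{eq:count}
2\kappa\le3\kappa-r\le|X|\le2k+5.
\end{equation}

Since $K$ is concise, $\kappa\ge k$. So \eqref{eq:count} gives $r\ge k-5\ge2$, and Lemma~\ref{lem:overlap} gives $\kappa\ge k+1$. Now \eqref{eq:count} gives $r\ge k-2\ge5$, and Lemma~\ref{lem:overlap} gives $\kappa\ge k+2$. A last use of \eqref{eq:count} shows that $\kappa=k+2$.

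Every block has $|X_j|\ge2k_j$, with equality only if $k_j=1$ and $|X_j|=2$. Call such a block a \emph{pair}. As $|X|\le2\kappa+1$, at most one block is not a pair, and that block has $3k_j-1\le2k_j+1$, so $k_j\le2$. We can therefore select $k$ pairs such that the $w_x$ in all other blocks lie in a two-dimensional subspace $V_0$.

After multiplying one of its forms by a cube root of unity, a pair consists of $w+c\cdot\zeta$ and $-w+c'\cdot\zeta$. It contributes $(a\cdot\zeta)w^2$ to $K$ and $(a\cdot\zeta)(b\cdot\zeta)w$ to $B$, where $a=c+c'$ and $b=c-c'$. This produces an expression \eqref{eq:pairs}, contrary to Proposition~\ref{prop:pairs}.
\end{proof}

\section{The explicit construction}

We first give the two upper bounds, which hold for all admissible data. For $1\le i\le n$, consider the rational linear forms
\[
y_i^\pm=z_i\cdot\zeta\pm(F_i-F_0)
\]
on $U^*$. Evaluating on representatives with $F_0=0$, we find
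\begin{equation}\label{eq:sym}
T=\frac12\sum_{i=1}^n\bigl((y_i^+)^3+(y_i^-)^3\bigr),
\qquad
\sum_{i=1}^n\bigl((y_i^+)^2-(y_i^-)^2\bigr)=4\,\zeta\cdot(\ell\times\zeta)=0.
\end{equation}
The first identity gives $\rk_{\mathrm s,\QQ}(T)\le2n$. Tensoring the second with $\frac12y_1^+$ and subtracting it from the first gives
\[
T=\frac12\sum_{i=2}^ny_i^+\otimes y_i^+\otimes(y_i^+-y_1^+)+\frac12\sum_{i=1}^ny_i^-\otimes y_i^-\otimes(y_i^-+y_1^+).
\]
Hence $\rk_\QQ(T)\le2n-1$. It remains to exhibit admissible data.

\subsection{The construction in detail}

Let $n\ge10$. For $0\le i\le n$ put
\[
t_i=i+1,\qquad c_i=(-1)^i\binom ni,\qquad z_i=c_i\,(1,t_i,t_i^4),\qquad\text{and let}\qquad \ell=(0,1,0).
\]

\begin{lemma}\label{lem:admissible}
These data are admissible.
\end{lemma}

\begin{proof}
The $n$th finite difference of a polynomial of degree less than $n$ vanishes, so $\sum_iz_i=0$.

Let $d\le3$. The exponents $a+4b$ with $a,b\ge0$ and $a+b\le d$ are distinct. So a nonzero form of degree $d$, evaluated at $(1,t,t^4)$, is a nonzero polynomial in $t$ with at most $\binom{d+2}2$ terms. By Descartes' rule of signs, applied to its real or imaginary part, it has fewer than $\binom{d+2}2$ positive roots. Thus no three of the $z_i$ lie on a line, no six on a conic, and no ten on a cubic. This proves (A1).

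Finally $\ell\cdot z_i=c_it_i\ne0$, and the upper left entry of the matrix in (A2) is $\sum_ic_i/t_i=1/(n+1)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be the cubic form associated with these data. By \eqref{eq:sym} and the decomposition after it, $\rk_\QQ(T)\le2n-1$ and $\rk_{\mathrm s,\QQ}(T)\le2n$. By Theorem~\ref{thm:lower} and Lemma~\ref{lem:admissible}, $\rk_{\mathrm s,\CC}(T)\ge2n$. Neither rank increases when the field is extended, so the theorem follows.
\end{proof}

To write $T$ in coordinates, set $F_0=0$ and $x=\zeta_2$. The constraint in Definition~\ref{def:T} says that $\zeta_3=\sum c_jF_j$, $\zeta_1=-\sum c_jt_j^4F_j$ and $\sum c_jt_jF_j=0$. For $n=10$, the counterexample is therefore the cubic form
\[
T=\sum_{i=1}^{10}\bigl(L_i^3+3L_iF_i^2\bigr),\qquad
L_i=c_i\Bigl(t_ix+\sum_{j=1}^{10}c_j(t_i^4-t_j^4)F_j\Bigr),
\]
in the ten variables $x,F_1,\dots,F_9$, where $F_{10}$ is determined by $\sum_{j=1}^{10}c_jt_jF_j=0$.

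\appendix
\section{Proof of Lemma~\ref{lem:bundle}}\label{app}

Equip $\widetilde H=\bigoplus_{i=0}^n\CC^3/\CC z_i$ with the nondegenerate alternating form
\[
\widetilde\omega(h,h')=\sum_i\det(z_i,h_i,h_i').
\]
For $F\in\CC^{n+1}$ and $a\in\CC^3$, write $Fa=(F_ia)_i\in\widetilde H$. The three-dimensional subspace $\Delta=\{\one a:a\in\CC^3\}$ is isotropic because $\sum z_i=0$, and
\[
\Delta^\perp=\Bigl\{h:\sum_iz_i\times h_i=0\Bigr\}.
\]

\emph{Proof of (i).} Let $W$ be the span of the vectors $fa$ with $\sum f_iz_i=0$. Then $W\subseteq\Delta^\perp$, and $\widetilde\omega(fa,gb)=K(a\times b;f,g)$.

Suppose $h\in W^\perp$. Then there is a $3\times3$ matrix $N$ with $\det(z_i,z,h_i)=z_i\cdot Nz$ for all $i$ and $z$. Taking $z=z_i$ and using that $\Gamma$ lies on no conic, we see that $N$ is skew. Say $Nz=z\times a$. Then $h_i\equiv a\pmod{z_i}$ for all $i$, so $h\in\Delta$. Hence $W=\Delta^\perp$ and $H=\Delta^\perp/\Delta$. This space has dimension $2(n+1)-6=2k+2$, and $\alpha(z)f$ is the class of $fz$.

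We claim that for $z\ne0$,
\begin{equation}\label{eq:support}
Fz\in\Delta\quad\Longrightarrow\quad F-c\one\text{ is supported on }\{i:z_i\parallel z\}\text{ for some }c\in\CC.
\end{equation}
Indeed, suppose $F_iz\equiv a\pmod{z_i}$ for all $i$. If $a\notin\CC z$, then every $z_i$ lies in $\spn\{a,z\}$, contrary to (A1). So $a=cz$, and \eqref{eq:support} follows. The set in \eqref{eq:support} has at most one element. If also $\sum F_iz_i=0$, we conclude that $F=c\one$. Hence $\alpha(z)$ is injective.

\emph{Proof of (ii).} Put $\tilde s(z)=\varphi(z)z$. It lies in $\Delta^\perp$ because $\sum_i\varphi_i(z)z_i\times z=z\times z=0$, and it is orthogonal to $\im\alpha(z)$. So it represents a section $s$ of $E(2)$.

This section vanishes at $z$ exactly when $Fz\in\Delta$ for some $F$ with $\sum F_iz_i=z$. By \eqref{eq:support}, this forces $z\parallel z_i$ for some $i$. Conversely, for $z=z_i$ we can take $F$ to be the $i$th unit vector. Thus $s$ has exactly $n+1$ zeros. They are reduced, because $c_2(E(2))=k+4=n+1$. The Koszul complex of $s$ gives an exact sequence
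\[
0\longrightarrow\cO(-1)\longrightarrow E(1)\longrightarrow\cI_\Gamma(3)\longrightarrow0.
\]
Since $\Gamma$ lies on no cubic, $H^0(E(1))=0$.

\emph{Proof of (iii).} Let $\mu=\ell\times(u\times z)=(\ell\cdot z)u-(\ell\cdot u)z$, and define
\[
\theta(u,z)=2(\ell\cdot u)\,\varphi(u)z-2\,\varphi(\mu)u.
\]
This has bidegree $(2,1)$. It lies in $\Delta^\perp$ because $\sum_iz_i\times\theta_i=2(\ell\cdot u)\,u\times z-2\,\mu\times u=0$. For $f\in V^*$ we have
\[
\widetilde\omega(fz,\theta)=-2\sum_if_i\,\varphi_i(\mu)\det(z_i,z,u)=B(u\times z;f),
\]
which is the first identity. Finally, at $u=z$ we have $\mu=0$ and $\partial_v\mu=(\ell\cdot z)v-(\ell\cdot v)z$. Therefore
\[
\partial_v\theta\big|_{u=z}=2(\ell\cdot v)\varphi(z)z+2(\ell\cdot z)\varphi(v)z-2\,\varphi(\partial_v\mu)z=4(\ell\cdot v)\,\tilde s(z).\qquad\qed
\]

\end{document}
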